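\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Strong limits for a class of RDE's]{Almost Sure Limits and Order-One Fluctuations for a Class of Recursive Distributional Equations Including the Resistance of the Series-Parallel Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recursive distributional equations (RDE's) analyzed by Morfe \cite{morfe} are realized on a single random tree, and their limit theorems are strengthened in two ways. First, with no further hypotheses, the scaling limits hold almost surely and are functions of the percolation threshold $U$ of the tree. Second, for symmetric equations with one more moment, the error is bounded in $L^1$ without any rescaling. Under a nonlattice condition, it converges in law to a nondegenerate limit independent of $U$. For the critical series-parallel graph, this gives a two-term expansion of $\log R^{(n)}$ and proves the conjecture of Hambly and Jordan that $R^{(n)}$ tends almost surely to $0$ or $+\infty$.
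\end{abstract}

\maketitle

\section{Introduction}

\subsection{Resistance of the Series-Parallel Graph}
This paper concerns the behavior of the effective resistance along a single realization of the critical series-parallel graph of Hambly and Jordan \cite{HJ}. The graph $\mathcal G^{(0)}$ is a unit resistor joining two terminals. To pass from $\mathcal G^{(n)}$ to $\mathcal G^{(n+1)}$, a fair coin is tossed for each resistor, which then becomes two unit resistors in series or two in parallel. Let $R^{(n)}$ be the resistance between the terminals of $\mathcal G^{(n)}$.

Morfe \cite{morfe} and, independently, Chen, Duquesne, and Shi \cite{CDS} proved that $(9\zeta(3)n)^{-1/3}\log R^{(n)}$ converges in distribution to the law with density $\frac34(1-y^2)_+$. This leaves two questions. The first is whether the sequence itself converges. Hambly and Jordan conjectured that $R^{(n)}$ tends almost surely to $0$ or $+\infty$, each with probability $\frac12$. Galis, Gurel-Gurevich, and Peled \cite[Section 3]{GGP} record this as open, and report a result of Gurel-Gurevich and Jacobs along a subsequence. The second question is the size of the error, which the limit theorem only bounds by $o(n^{1/3})$.

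Both are answered here. The sequence of graphs has a bond percolation threshold $U$, which is random and uniform on $(0,1)$. Set
\begin{equation}\label{E:xi}
\xi=2\sin\left(\tfrac13\arcsin(2U-1)\right).
\end{equation}
The main results (see Corollary \ref{C:resistance}) imply that
\begin{gather*}
(9\zeta(3)n)^{-1/3}\log R^{(n)}\to\xi\quad\text{almost surely},\\
\log R^{(n)}-(9\zeta(3)n)^{1/3}\,\xi\overset{d}{\to}Z,
\end{gather*}
where $Z$ is symmetric, nondegenerate, and independent of $U$. In particular, $R^{(n)}\to+\infty$ if $U>\frac12$ and $R^{(n)}\to0$ if $U<\frac12$.

\subsection{General Setting}
The class of equations is that of \cite{morfe}, which originates in a problem of Gurel-Gurevich. Let $\mathcal S$ be the set of nonincreasing, $1$-Lipschitz functions from $[0,\infty)$ to $[0,\infty)$. Let $(f_+,f_-)$ be a random element of $\mathcal S\times\mathcal S$, let $\Theta$ be an independent Bernoulli variable with parameter $p$, and put
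\[
\Phi(x,y)=\begin{cases}\max\{x,y\}+f_+(|x-y|),&\text{if }\Theta=1,\\ \min\{x,y\}-f_-(|x-y|),&\text{if }\Theta=0.\end{cases}
\]
The RDE is $X^{(n+1)}\overset d=\Phi(X_1^{(n)},X_2^{(n)})$, where the arguments are i.i.d.\ copies of $X^{(n)}$, independent of $\Phi$. Write $T$ for the induced map on cumulative distribution functions (CDF's). Define
\[
M_k^\pm=\E\int_0^\infty f_\pm(u)\,(u+f_\pm(u))^k\,du,\qquad \sigma=M_0^--M_0^+,\qquad a=M_1^++M_1^-.
\]
Appendix \ref{A:coeff} matches these with the constants and hypotheses of \cite{morfe}. The result to be improved is the following.

\begin{thmA}[{\cite[Theorems 1 and 2]{morfe}}]
Assume either that
\begin{itemize}
\item[(a)] $M_0^\pm<\infty$ and $\sigma\ne0$, in which case let $\gamma=\frac12$, or that
\item[(b)] $M_0^\pm,M_1^\pm<\infty$, $\sigma=0$, and $a>0$, in which case let $\gamma=\frac13$.
\end{itemize}
For each $N$, let $\{X^{(N,n)}\}_{n\ge0}$ solve the RDE with $p^{(N)}=\frac12+\theta N^{-1}$, and let
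\begin{equation}\label{E:FN}
F_N(x,t)=\P\{N^{-\gamma}X^{(N,[Nt])}\le x\}.
\end{equation}
If $F_N(\cdot,0)\to F_{\rm in}$ almost everywhere, then $F_N\to F$ locally uniformly in $\R\times(0,\infty)$. The limit is continuous there. It is the viscosity solution, with initial datum $F_{\rm in}$, of
\[
\partial_tF+2\theta F(1-F)=\begin{cases}\sigma|\partial_xF|^2&\text{in case (a)},\\ a|\partial_xF|\,\partial_x^2F&\text{in case (b)}.\end{cases}
\]
\end{thmA}

\subsection{Realization on a Tree}
Let $\mathbb T=\bigcup_{k\ge0}\{1,2\}^k$. Give the vertices i.i.d.\ \emph{marks} $(\omega_v,f_{+,v},f_{-,v})$, where $\omega_v$ is uniform on $[0,1]$ and independent of the copy $(f_{+,v},f_{-,v})$ of $(f_+,f_-)$. At bias $p$, the vertex $v$ carries the copy $\Phi_v$ of $\Phi$ with $\Theta=\mathbf 1\{\omega_v\le p\}$.

To construct $X^{(n)}$, place i.i.d.\ real-valued \emph{inputs} with the law of $X^{(0)}$ at depth $n$, independently of the marks. Then apply the rule $X_v=\Phi_v(X_{v1},X_{v2})$ and read off the value at the root. The variables $X^{(N,n)}$ are constructed in the same way, at bias $p^{(N)}$. All of these variables use the same marks. No assumption is made on the dependence between the inputs used for different $n$ or $N$.

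Write $\Theta_v=\mathbf 1\{\omega_v\le\frac12\}$ for the fair coins.

\begin{prop}\label{P:U}
There is a measurable function $U$ of $(\Theta_w)_{w\in\mathbb T}$, uniform on $(0,1)$, with the following property. If $U_v$ is the same function of $(\Theta_{vw})_{w\in\mathbb T}$, then, almost surely,
\[
U_v=\max\{U_{v1},U_{v2}\}\ \text{ if }\Theta_v=1,\qquad U_v=\min\{U_{v1},U_{v2}\}\ \text{ if }\Theta_v=0.
\]
\end{prop}

The construction in Section \ref{S:U} identifies $U$ as the threshold for the terminals of $\mathcal G^{(n)}$ to be connected in bond percolation, as $n\to\infty$.

\subsection{Strong Limits at the Critical Point}

\subsubsection{Main Results}
The first theorem turns convergence of the CDF into almost sure convergence. For a function $F$ that is nondecreasing in $x$, define the quantiles, with values in $[-\infty,\infty]$, by
\[
Q^-(t,u)=\sup\{x\mid F(x,t)<u\},\qquad Q^+(t,u)=\inf\{x\mid F(x,t)>u\}.
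\]

\begin{theorem}\label{T:as}
Let $\gamma>0$, $p^{(N)}=\frac12+O(N^{-1})$, and $\E[f_+(0)+f_-(0)]<\infty$. Assume that the functions \eqref{E:FN} converge locally uniformly in $\R\times(0,\infty)$ to a continuous function $F$. Then, with probability one, for all $t>0$ and all sequences $t_N\to t$,
\[
Q^-(t,U)\le\liminf_{N\to\infty}\frac{X^{(N,[Nt_N])}}{N^\gamma}\le\limsup_{N\to\infty}\frac{X^{(N,[Nt_N])}}{N^\gamma}\le Q^+(t,U).
\]
In particular, for each $t>0$, $N^{-\gamma}X^{(N,[Nt])}\to Q^+(t,U)$ almost surely. These conclusions hold whenever the hypotheses of Theorem A do.
\end{theorem}

For the rest of the paper, when $0<a<\infty$, let
\[
\ell_t=(9at/2)^{1/3},\qquad \rho(y)=\tfrac34(1-y^2)_+,\qquad G(y)=\int_{-\infty}^y\rho,\qquad G_t(x)=G(x/\ell_t),
\]
and let $\rho_t=G_t'$. Since $G(2\sin\phi)=\frac12(1+\sin3\phi)$ for $|\phi|\le\pi/6$, the variable \eqref{E:xi} is $\xi=G^{-1}(U)$. Thus, $\ell_t\xi$ has CDF $G_t$.

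\begin{corollary}\label{C:as}
Let $p=\frac12$, and let the law of $X^{(0)}$ be arbitrary. In case (a) of Theorem A, almost surely,
\[
n^{-1/2}X^{(n)}\to2\sqrt{|\sigma|U}\ \text{ if }\sigma<0,\qquad n^{-1/2}X^{(n)}\to-2\sqrt{\sigma(1-U)}\ \text{ if }\sigma>0.
\]
In case (b), $X^{(n)}/\ell_n\to\xi$ almost surely.
\end{corollary}

The next two theorems remove the rescaling. They concern symmetric equations, and they ask for one more moment than case (b):
\begin{equation}\label{H}\tag{H}
p=\tfrac12,\qquad f_+\overset d=f_-\overset d=f,\qquad 0<M_2<\infty,\qquad \E|X^{(0)}|<\infty.
\end{equation}
Here and below, $M_k=M_k^\pm$ in the symmetric case, and $\W$ is the $L^1$ Wasserstein distance.

\begin{theorem}\label{T:bounded}
If \eqref{H} holds, then
\[
\sup_{n\ge1}\E\,|X^{(n)}-\ell_n\xi|<\infty.
\]
In particular, the law of $X^{(n)}/\ell_n$ is within $O(n^{-1/3})$ of $G$ in the distance $\W$.
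\end{theorem}

To identify the limit of the error, lattice examples are excluded by the following condition: there are a $\kappa>0$ and a nonempty open interval $I\subset(0,\infty)$ such that
\begin{equation}\label{N}\tag{N}
\P\{\kappa\le-f'\le1-\kappa\text{ almost everywhere in }I\}>0.
\end{equation}
Extend $f$ to $\R$ by $\bar f(w)=f(|w|)+w_-$, where $w_-=\max\{-w,0\}$. Given a law $\nu$, let $Z_1,Z_2$ be i.i.d.\ with law $\nu$ and independent of $f$, and let $J_w=\bar f(w+Z_1-Z_2)$. A law $\nu$ with mean zero and finite variance will be called \emph{stationary} if, for every Lipschitz function $\varphi$,
\begin{equation}\label{E:stationary}
\int_0^\infty\E\big[\varphi(Z_1+J_w)+\varphi(Z_2-J_w)-\varphi(Z_1)-\varphi(Z_2)\big]\,dw=0.
\end{equation}
The integral converges absolutely, because
\begin{equation}\label{E:Jint}
\int_0^\infty\E J_w\,dw\le2M_0+\tfrac12\E(Z_1-Z_2)^2.
\end{equation}

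\begin{theorem}\label{T:second}
Assume \eqref{H} and \eqref{N}, and let $\mu=\E X^{(0)}$.
\begin{itemize}
\item[(i)] There is exactly one stationary law $\nu$. It is symmetric, it is not a point mass, and $\int|z|^3\,d\nu\le32a$.
\item[(ii)] If $\Lambda_n(u)$ is the conditional law of $X^{(n)}-\ell_n\xi-\mu$ given $U=u$, then
\[
\lim_{n\to\infty}\int_0^1\W(\Lambda_n(u),\nu)\,du=0.
\]
In particular, $(U,X^{(n)}-\ell_n\xi)\overset d\to(U,\mu+Z)$, where $Z$ has law $\nu$ and is independent of $U$.
\item[(iii)] The distance $\W$ between the laws of $X^{(n)}$ and $\mu+\ell_n\xi$ tends to zero.
\end{itemize}
\end{theorem}

Parts (ii) and (iii) are compatible because adding an independent centered variable barely changes a slowly varying density. Part (ii) shows that Theorem \ref{T:bounded} is optimal. Indeed, it implies that, for any measurable functions $\chi_n$,
\[
\liminf_{n\to\infty}\E|X^{(n)}-\chi_n(U)|\ge\inf_{c\in\R}\E|Z-c|>0.
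\]

\subsubsection{Idea of the Proof}
Suppose that two Boolean signals are sent through the same fair max/min gates, and that they disagree in the two possible ways with probabilities $A$ and $B$. Disagreements of opposite type annihilate, so each layer replaces $A$ by $A-AB$. If the signals have different means, one type of disagreement therefore dies out exponentially fast. Applied to the top $O(\log^2N)$ layers of the tree, this gives Theorem \ref{T:as}.

In the symmetric case, $T$ is also nonexpansive in $\W$, and $\{G_n\}$ solves the recursion up to errors that are summable in $L^1(\R)$. Hence the \emph{law} of $X^{(n)}$ stays at a bounded distance from $G_n$. Annihilation transfers this bound to the \emph{variables}. If $d_n=\E|X^{(n)}-\ell_n\xi|$ is large, then annihilation removes an amount of order $d_n^2/\ell_n$ at each step, while the forcing $f$ adds only $O(1/\ell_n)$. Equation \eqref{E:stationary} describes the exact balance of these two effects.

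\subsection{Related Literature}
The closest results are the distributional limit theorems of \cite{morfe,CDS}. They were preceded by work of Auffinger and Cable \cite{AC} on the min-plus binary tree, of Addario-Berry, Cairns, Devroye, Kerriou, and Mitchell \cite{hipster} on hipster random walks, and of Addario-Berry, Beckman, and Lin \cite{ABL} on cooperative motion. Ding, He, Liang, and Zheng \cite{DHLZ} recently proved that $n^{-1}\log R^{(n)}$ converges almost surely for every $p$, and found the asymptotics of the limit near $p=\frac12$. At the critical point their limit is zero, so it does not decide the conjecture.

No novelty is claimed for Proposition \ref{P:U}. In the language of Aldous and Bandyopadhyay \cite{AB}, it says that the fair max/min recursion is endogenous. The martingale in its proof was studied by Pemantle and Ward \cite{PW}, and the action of fair gates on several Boolean signals by Lindenstrauss and Talagrand \cite{LT}.

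The principle that monotonicity and a conservation law give $L^1$ contraction is due to Crandall and Tartar \cite{CT}. Wasserstein contraction for binary collisions goes back to Tanaka \cite{tanaka}. Theorem \ref{T:second}(iii) is a discrete counterpart of the improved contraction for centered solutions of the porous medium equation found by Carrillo, Di Francesco, and Toscani \cite{CDT}.

Theorem A is used only to supply the hypothesis of Theorem \ref{T:as}. Theorems \ref{T:bounded} and \ref{T:second} do not depend on it. Their proofs rely on symmetry, and the corresponding questions for asymmetric equations are not settled here.

\subsection{Organization of the Paper}
Section \ref{S:prelim} contains the annihilation identity and its first consequences. Section \ref{S:cdf} compares the CDF of $X^{(n)}$ with $G_n$. Examples are given in Section \ref{S:examples}, and the main results are proved in Section \ref{S:proofs}. The three appendices construct the stationary law, prove a nonlocal Poincar\'e inequality, and translate the constants of \cite{morfe}. Constants $c,C>0$ may change from line to line but do not depend on $n$ or $N$.

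\section{Preliminaries}\label{S:prelim}

\subsection{Annihilation}

\begin{lemma}\label{L:ann}
Let $(V_1,V_1')$ and $(V_2,V_2')$ be i.i.d.\ in $\{0,1\}^2$. Let $(V,V')$ be their coordinatewise maximum or minimum, chosen by an independent fair coin. Set $A=\P\{V_1=1,V_1'=0\}$ and $B=\P\{V_1=0,V_1'=1\}$. Then $V\overset d=V_1$, $V'\overset d=V_1'$, and
\[
\P\{V=1,V'=0\}=A-AB,\qquad \P\{V=0,V'=1\}=B-AB.
\]
\end{lemma}

\begin{proof}
If the two vectors are comparable, their maximum and minimum are the same two vectors in some order. Otherwise, they are $(1,0)$ and $(0,1)$, which happens with probability $2AB$, and they are replaced by $(1,1)$ and $(0,0)$. It remains to average over the coin.
\end{proof}

\subsection{Proof of Proposition \ref{P:U}}\label{S:U}
Place i.i.d.\ bits at depth $k$, each equal to $0$ with probability $u$. Propagate them by taking the maximum where $\Theta_v=1$ and the minimum elsewhere. Let $\pi_k(u)$ be the probability, given the coins, that the root receives $0$. If $0$ is read as an open edge, this is the probability that the terminals of $\mathcal G^{(k)}$ are connected.

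A fair gate preserves the law of a bit, so $\pi_k(u)$ is a bounded martingale with mean $u$. Apply Lemma \ref{L:ann} to two independent families of bits. Both disagreement probabilities at the root equal $A_k=\E[\pi_k(u)(1-\pi_k(u))]$, and $A_{k+1}=A_k-A_k^2$. Hence $A_k\to0$, and the limit $\pi_\infty(u)$ belongs to $\{0,1\}$ almost surely. It is nondecreasing in rational $u$ and has mean $u$. Therefore,
\[
U=\inf\{u\in\mathbb Q\cap[0,1]\mid\pi_\infty(u)=1\}
\]
is uniform. Let $\pi^1_k,\pi^2_k$ be the corresponding quantities for the two subtrees of the root. Then $\pi_{k+1}=\pi_k^1\pi_k^2$ if $\Theta_\varnothing=1$, and $1-\pi_{k+1}=(1-\pi_k^1)(1-\pi_k^2)$ otherwise. Sending $k\to\infty$ gives the recursion for $U$. \qed

\subsection{The Wasserstein Distance}
Laws will be identified with their CDF's. For integrable laws $F,F'$,
\[
\W(F,F')=\|F-F'\|_{L^1(\R)}=\int_0^1|F^{-1}-(F')^{-1}|\,du=\sup_{{\rm Lip}(\varphi)\le1}\int\varphi\,d(F-F').
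\]
Moreover, for any even convex $\psi\ge0$, the quantile coupling minimizes $\E\psi(X-X')$ among all couplings of $F$ and $F'$. See \cite[Chapters 1 and 2]{villani} for these facts.

\subsection{Contraction}
Assume \eqref{H}. Since $f(u)\ge f(0)-u$, one has $\E f(0)^4\le2M_2$. It follows that $M_0$ and $a=2M_1$ are finite and positive.

Only one of the functions $f_\pm$ is used by $\Phi$. The one that is used has the law of $f$ and is independent of $\Theta$. Thus, $\Phi$ is chosen by a fair coin from the two maps
\begin{equation}\label{E:Phipm}
\Phi_+(x_1,x_2)=x_1+\bar f(x_1-x_2),\qquad \Phi_-(x_1,x_2)=x_2-\bar f(x_1-x_2).
\end{equation}
Their sum is $x_1+x_2$, so $T$ preserves the mean. The function $\bar f$ is nonincreasing and $1$-Lipschitz on $\R$. Hence, for $x,x'\in\R^2$ and $d_i=x_i-x_i'$, there is a $\lambda\in[0,1]$ such that
\begin{equation}\label{E:avg}
\begin{aligned}
\Phi_+(x)-\Phi_+(x')&=(1-\lambda)d_1+\lambda d_2,\\
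\Phi_-(x)-\Phi_-(x')&=\lambda d_1+(1-\lambda)d_2.
\end{aligned}
\end{equation}
It is determined, when $d_1\ne d_2$, by $\lambda(d_1-d_2)=\bar f(x_1'-x_2')-\bar f(x_1-x_2)$.

The next estimate shows that a coupling far from the optimal one is improved by the dynamics.

\begin{prop}\label{P:restore}
Assume \eqref{H}. Let $(X_1,X_1')$ and $(X_2,X_2')$ be i.i.d.\ integrable pairs, independent of $\Phi$. Let $d=\E|X_1-X_1'|$, and let $d_*$ be the distance $\W$ between the laws of $X_1$ and $X_1'$. For each $R>0$,
\[
\E|\Phi(X_1,X_2)-\Phi(X_1',X_2')|\le d-\frac1{4R}\Big(d-d_*-2\E(|X_1'|-R)_+\Big)_+^2.
\]
\end{prop}

\begin{proof}
The maps $\Phi_\pm$ are symmetric in their arguments, so \eqref{E:avg} may be applied after sorting both vectors. The left side is therefore at most
\[
\tfrac12\E\big|\max_iX_i-\max_iX_i'\big|+\tfrac12\E\big|\min_iX_i-\min_iX_i'\big|.
\]
Let $A(x)=\P\{X_1>x\ge X_1'\}$ and $B(x)=\P\{X_1'>x\ge X_1\}$. Then $\int(A+B)=d$ and $\int|A-B|=d_*$. Apply Lemma \ref{L:ann} to the indicators of $\{X_i>x\}$ and $\{X_i'>x\}$, and integrate in $x$. This shows that the last display equals $d-2\int AB$.

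Now $\int\min\{A,B\}=\frac12(d-d_*)$. Since $B(x)\le\P\{X_1'>x\}$ and $A(x)\le\P\{X_1'\le x\}$, the region $|x|>R$ contributes at most $\E(|X_1'|-R)_+$ to this integral. The claim follows from the Cauchy--Schwarz bound
\[
2\int AB\ge\frac1R\Big(\int_{-R}^R\min\{A,B\}\Big)^2.\qedhere
\]
\end{proof}

\section{Evolution of the CDF without Rescaling}\label{S:cdf}

Throughout this section, assume \eqref{H} and let $F_n$ be the CDF of $X^{(n)}$. The first result says that the Barenblatt profile solves the recursion up to a summable error.

\begin{prop}\label{P:consistency}
The numbers $\epsilon_n=\W(TG_n,G_{n+1})$ satisfy $\sum_{n\ge1}\epsilon_n<\infty$.
\end{prop}

\begin{prop}\label{P:marginal}
The sequence $\W(F_n,G_n)$ converges to a finite limit. If \eqref{N} holds and $\E X^{(0)}=0$, the limit is zero.
\end{prop}

\subsection{Proof of Proposition \ref{P:consistency}}
Define a measure $m$ on $\{0<r<s\}$ by $m(dr,ds)=\P\{f(s-r)>r\}\,dr\,ds$. The substitution $u=s-r$ gives
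\[
\int(r+s)\,dm=M_1=\frac a2,\qquad\int s^2\,dm\le M_2.
\]
A fair choice between the maximum and the minimum of two samples preserves the law. The CDF at $x$ therefore changes only when the forcing carries the output across $x$. For samples $x-s<x-r$ and $\Theta=1$, this happens exactly when $f(s-r)>r$, and the case $\Theta=0$ is its mirror image. Hence, as in \cite[Section 3]{morfe} and \cite[Section 2.3]{DHLZ},
\begin{equation}\label{E:T}
TG_n(x)-G_n(x)=\int\big[\rho_n(x+r)\rho_n(x+s)-\rho_n(x-r)\rho_n(x-s)\big]\,dm.
\end{equation}

\medskip
\noindent\textit{Step 1: Error in Space.} For $0<r<s$, let
\[
P_{r,s}(y)=\rho(y+r)\rho(y+s)-\rho(y-r)\rho(y-s)-2(r+s)\rho(y)\rho'(y).
\]
The claim is that
\begin{equation}\label{E:Prs}
\|P_{r,s}\|_{L^1}\le C\min\{s,s^3\}.
\end{equation}
For $s\ge1$, this follows from the triangle inequality. Let $s<1$. If $|y|\le1-s$, then $\rho$ is given by one quadratic polynomial at all the points involved, and $P_{r,s}=rs(r+s)\rho'\rho''=O(s^3)$. If $|y|\ge1+s$, then $P_{r,s}=0$. The remaining set has length $4s$. On it, every value of $\rho$ involved is $O(s)$, so $P_{r,s}=O(s^2)$. This proves \eqref{E:Prs}.

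By \eqref{E:T} and scaling,
\[
\|TG_n-G_n-a\rho_n\rho_n'\|_{L^1}\le\ell_n^{-1}\int\|P_{r/\ell_n,s/\ell_n}\|_{L^1}\,dm\le C\int\frac s{\ell_n^2}\min\Big\{1,\frac{s^2}{\ell_n^2}\Big\}\,dm.
\]
The last integrand decreases with $n$, and $\ell=\ell_t$ satisfies $dt=\frac2{3a}\ell^2\,d\ell$. Thus,
\[
\sum_{n\ge1}\ell_n^{-2}\min\{1,s^2\ell_n^{-2}\}\le\frac2{3a}\int_0^\infty\min\{1,s^2\ell^{-2}\}\,d\ell=\frac{4s}{3a}.
\]
The errors in space therefore sum to at most $CM_2$.

\medskip
\noindent\textit{Step 2: Error in Time.} Let $k(y)=y\rho(y)$. Since $\ell_t^3=9at/2$, differentiation gives
\[
\partial_tG_t(x)=-\frac1{3t}\,k(x/\ell_t)=a\rho_t(x)\rho_t'(x)\quad\text{almost everywhere}.
\]
The function $k$ is Lipschitz with compact support, so $\|\partial_t^2G_t\|_{L^1}\le C\ell_tt^{-2}$. Hence $\|G_{n+1}-G_n-a\rho_n\rho_n'\|_{L^1}\le Cn^{-5/3}$, which is summable. \qed

\subsection{Proof of Proposition \ref{P:marginal}}
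For $|y|<\ell_n$, let $\mathcal D_n(y)=F_n^{-1}(G_n(y))-y$. Let $Y_1,Y_2$ be independent with CDF $G_n$. Put $d_i=\mathcal D_n(Y_i)$ and $X_i=Y_i+d_i$, so that $X_i$ has CDF $F_n$. Write $D_n$ for a variable with the law of $d_1$. Then $\W(F_n,G_n)=\E|D_n|$.

\medskip
\noindent\textit{Step 1: Convex Costs.} Let $\psi\ge0$ be even, convex, and $1$-Lipschitz. Set $d_\pm=\Phi_\pm(X_1,X_2)-\Phi_\pm(Y_1,Y_2)$ and
\[
\Gamma_n=\psi(d_1)+\psi(d_2)-\psi(d_+)-\psi(d_-),
\]
which is nonnegative by \eqref{E:avg}. The pair $(\Phi(X_1,X_2),\Phi(Y_1,Y_2))$ couples $F_{n+1}$ with $TG_n$, and the quantile coupling costs no more. Replacing the quantile function of $TG_n$ by that of $G_{n+1}$ changes the cost by at most $\epsilon_n$. Therefore,
\begin{equation}\label{E:cost}
\E\psi(D_{n+1})\le\E\psi(D_n)-\tfrac12\E\Gamma_n+\epsilon_n.
\end{equation}
With $\psi(z)=|z|$, this and Proposition \ref{P:consistency} show that $\E|D_n|$ has a finite limit. With $\psi(z)=(|z|-R)_+$, it gives
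\[
\sup_{n\ge n_0}\E(|D_n|-R)_+\le\E(|D_{n_0}|-R)_++\sum_{n\ge n_0}\epsilon_n.
\]
Taking first $n_0$ and then $R$ large shows that $\{D_n\}$ is uniformly integrable.

\medskip
\noindent\textit{Step 2: Dissipation.} From now on, assume \eqref{N} and $\E X^{(0)}=0$. Take $\psi=\log\cosh$, so that $\sum_n\E\Gamma_n<\infty$ by \eqref{E:cost}.

With $\lambda$ as in \eqref{E:avg}, let $\delta=|d_1-d_2|$ and $\tau=\min\{\lambda,1-\lambda\}\delta$. Then $d_++d_-=d_1+d_2$ and $|d_+-d_-|=\delta-2\tau$. Use the identity $2\cosh\alpha\cosh\beta=\cosh(\alpha+\beta)+\cosh(\alpha-\beta)$ and the bound $\log x\ge1-x^{-1}$. When $\tau>0$, they give
\begin{align*}
\Gamma_n&\ge\frac{\cosh\delta-\cosh(\delta-2\tau)}{2\cosh d_1\cosh d_2}=\frac{|\tanh d_1-\tanh d_2|}{\coth\tau+\coth(\delta-\tau)}\\
&\ge\tfrac12\tanh(\tau)\,|\tanh d_1-\tanh d_2|.
\end{align*}
Choose $w_1<w_2$ and $\eta>0$ with $[w_1-\eta,w_2+\eta]\subset I$. Suppose that $Y_1-Y_2\in[w_1,w_2]$ and that the event in \eqref{N} occurs. The numbers $\lambda\delta$ and $(1-\lambda)\delta$ are the integrals of $-\bar f'$ and $1+\bar f'$ over an interval of length $\delta$ with one endpoint at $Y_1-Y_2$. Hence $\tau\ge\kappa\min\{\delta,\eta\}$, and so $\tanh\tau\ge c|\tanh d_1-\tanh d_2|$.

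Since $f$ is independent of $(Y_1,Y_2)$, it follows that the numbers
\[
\mathcal E_n=\E\big[(\tanh d_1-\tanh d_2)^2\,;\,Y_1-Y_2\in[w_1,w_2]\big]
\]
are summable. In particular, $n\mathcal E_n\to0$ along a subsequence.

\medskip
\noindent\textit{Step 3: Conclusion.} Fix $\varepsilon\in(0,\frac12)$ and let $K=[-(1-\varepsilon)\ell_n,(1-\varepsilon)\ell_n]$. On $K$, one has $c_\varepsilon/\ell_n\le\rho_n\le1/\ell_n$, and $\P\{Y_1\notin K\}\le2\varepsilon$. Lemma \ref{L:poincare} of Appendix \ref{A:poincare}, applied to $H=\tanh\mathcal D_n$ on $K$, yields
\[
2\operatorname{Var}(\tanh D_n)=\E(\tanh d_1-\tanh d_2)^2\le C\varepsilon+C\ell_n^{-1}+C_\varepsilon\ell_n^3\mathcal E_n.
\]
Since $\ell_n^3=9an/2$ and $\varepsilon$ is arbitrary, the variance tends to zero along the subsequence of Step 2. By tightness, $D_n$ converges in law to a finite constant along a further subsequence. As $\E D_n=0$ and $\{D_n\}$ is uniformly integrable, that constant is zero and $\E|D_n|\to0$ along it. By Step 1, the whole sequence $\E|D_n|$ has the same limit. \qed

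\section{Examples}\label{S:examples}

\subsection{Resistance of the series-parallel graph}
Identify the edges of $\mathcal G^{(k)}$ with the vertices of $\mathbb T$ at depth $k$, and let $\Theta_v=1$ indicate a replacement in series. Then $X^{(n)}=\log R^{(n)}$ is the tree realization for $f_\pm(u)=\log(1+e^{-u})$. Here $\sigma=0$ and $a=2\zeta(3)$ by \cite[Appendix C]{morfe}. Also, $M_2<\infty$, and \eqref{N} holds because $f'(u)=-(1+e^u)^{-1}$. The main results thus give the following.

\begin{corollary}\label{C:resistance}
Let $p=\frac12$, and give the edges of $\mathcal G^{(n)}$ i.i.d.\ resistances with a fixed law on $(0,\infty)$, that of $R^{(0)}$.
\begin{itemize}
\item[(i)] Almost surely, $(9\zeta(3)n)^{-1/3}\log R^{(n)}\to\xi$. In particular, $R^{(n)}$ tends to $+\infty$ or to $0$, each with probability $\frac12$.
\item[(ii)] If $\E|\log R^{(0)}|<\infty$, then $\log R^{(n)}-(9\zeta(3)n)^{1/3}\xi$ is bounded in $L^1$. It converges in law, jointly with $U$, to $\E\log R^{(0)}+Z$, where $Z$ is independent of $U$ and has the stationary law.
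\end{itemize}
\end{corollary}

When $\E|\log R^{(0)}|<\infty$, and in particular for unit resistors, Proposition \ref{P:marginal} already shows that $F_N(x,t)\to G_t(x)$ locally uniformly. The proof of the Hambly--Jordan conjecture therefore does not require Theorem A.

\subsection{Distance on the series-parallel graph}
The logarithm of the distance $D^{(n)}$ between the terminals corresponds to $f_+(u)=\log(1+e^{-u})$ and $f_-=0$, so $\sigma=-\pi^2/12$. Corollary \ref{C:as} strengthens the limit theorem of \cite{AC} to
\[
n^{-1/2}\log D^{(n)}\to\pi\sqrt{U/3}\quad\text{almost surely}.
\]
The same $U$ appears in Corollary \ref{C:resistance}. On a given realization, the growth rate of the distance thus determines that of the resistance.

\subsection{Hipster random walks and cooperative motion}
Let $f_\pm(u)=(1-u)_+$, so that $a=1$, and let $X^{(0)}$ be integrable and integer-valued. By \cite[Section 4.4]{morfe}, $X^{(n)}$ has the law of the symmetric hipster random walk and of two-player symmetric cooperative motion. Theorem \ref{T:bounded} gives the rate $n^{-1/3}$ in $\W$ for both limit theorems.

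This rate is exact. For any shift $\mu$, the distance from an integer-valued law to the law of $\mu+\ell_n\xi$ is at least $\E\operatorname{dist}(\mu+\ell_n\xi,\mathbb Z)$, which tends to $\frac14$. The example also shows that \eqref{N} cannot be dropped from Theorem \ref{T:second}(iii).

\section{Strong Limits}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:as}}
Only the upper bound needs proof. Indeed, changing the sign of the inputs, replacing $\omega_v$ by $1-\omega_v$, and exchanging $f_+$ with $f_-$ replaces $X^{(N,n)}$ by $-X^{(N,n)}$, $U$ by $1-U$, and $F(x,t)$ by $1-F(-x,t)$.

\medskip
\noindent\textit{Step 1: Reduction.} Fix rational numbers $x$, $u\in(0,1)$, $\delta>0$, and $0<t_1<t_2$ such that $F(x,t)\ge u+3\delta$ for all $t\in[t_1,t_2]$. It suffices to prove that, almost surely on $\{U\le u\}$,
\begin{equation}\label{E:goal}
\limsup_{N\to\infty}N^{-\gamma}X^{(N,[Nt_N])}\le x\quad\text{whenever }t_N\to t\in(t_1,t_2).
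\end{equation}
Indeed, there are only countably many such choices. If $x>Q^+(t,U)$ is rational, then $F(x,t)>U$, and the continuity of $F$ provides a choice with $U\le u$ and $t_1<t<t_2$.

\medskip
\noindent\textit{Step 2: A Boolean Circuit.} Choose $C_0$ with $|p^{(N)}-\frac12|\le C_0/N$. For a large integer $j$, let $k=j^2$. Call a vertex $v$ of depth less than $k$ \emph{bad} if
\[
|\omega_v-\tfrac12|\le C_02^{-j}\quad\text{or}\quad\max\{f_{+,v}(0),f_{-,v}(0)\}>2^{\gamma j/2}.
\]
This event is independent of $\Theta_v$. By Markov's inequality, its probability $\beta_j$ is at most $C2^{-cj}$. Let $\mathcal C_j$ be the Boolean circuit of depth $k$ in which a bad vertex outputs $1$. Every other vertex outputs the maximum of its children if $\Theta_v=1$, and their minimum otherwise.

Let $\mathcal I_j$ be the set of pairs $(N,n)$ with $2^j\le N<2^{j+1}$ and $t_1\le(n-k)/N\le t_2$. It has at most $C4^j$ elements. For such a pair, let $X_v$, $|v|=k$, be the values obtained at depth $k$ in the construction of $X^{(N,n)}$. Define
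\[
V_v=\mathbf 1\{X_v>xN^\gamma\},\qquad V_v'=\mathbf 1\{U_v>u\}.
\]
The pairs $(V_v,V_v')$ are i.i.d.\ and independent of the marks at depths less than $k$.

At a vertex that is not bad, the coins for the biases $p^{(N)}$ and $\frac12$ agree, and the forcing is at most $2^{\gamma j/2}$. Induction from depth $k$ up to the root therefore gives
\begin{equation}\label{E:circuit}
\mathcal C_j(V)=0\quad\Longrightarrow\quad X^{(N,n)}\le xN^\gamma+j^22^{\gamma j/2}.
\end{equation}
Similarly, $\mathcal C_j(V')=0$ implies $U\le u$. By Lemma \ref{L:ann}, $\P\{\mathcal C_j(V')=0\}=(1-\beta_j)^ku$. Hence
\begin{equation}\label{E:bad}
\P\{\mathcal C_j(V')=1,\ U\le u\}\le j^2\beta_j.
\end{equation}
Note that this event does not depend on $(N,n)$.

\medskip
\noindent\textit{Step 3: Exponential Decay of Disagreements.} Let $A_i$ and $B_i$ be the probabilities that, after $i$ layers of $\mathcal C_j$, the signals coming from $(V,V')$ equal $(1,0)$ and $(0,1)$, respectively. By Lemma \ref{L:ann},
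\[
A_{i+1}=(1-\beta_j)A_i(1-B_i),\qquad B_{i+1}-A_{i+1}=(1-\beta_j)(B_i-A_i).
\]
For large $j$, uniformly over $\mathcal I_j$,
\[
B_0-A_0=F_N\big(x,(n-k)/N\big)-u\ge2\delta.
\]
Since $k\beta_j\to0$, it follows that $B_i\ge\delta$ for all $i\le k$. Thus,
\begin{equation}\label{E:decay}
\P\{\mathcal C_j(V)=1,\ \mathcal C_j(V')=0\}=A_k\le(1-\delta)^{j^2}.
\end{equation}

Both $j^2\beta_j$ and $4^j(1-\delta)^{j^2}$ are summable in $j$. By \eqref{E:bad}, \eqref{E:decay}, and the Borel--Cantelli lemma, almost surely on $\{U\le u\}$, one has $\mathcal C_j(V)=0$ for all large $j$ and all $(N,n)\in\mathcal I_j$. The last term in \eqref{E:circuit} is $o(N^\gamma)$, and $k=o(N)$, so \eqref{E:goal} follows.

For fixed $t$, the quantiles $Q^\pm(t,u)$ differ for at most countably many $u$. This gives the almost sure convergence. Finally, the hypotheses of Theorem A imply $\E f_\pm(0)^2\le2M_0^\pm<\infty$, and its conclusion is the remaining hypothesis of Theorem \ref{T:as}. \qed

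\subsection{Proof of Corollary \ref{C:as}}
Take $X^{(N,n)}=X^{(n)}$ for every $N$, so that $\theta=0$ and $F_{\rm in}=\mathbf 1_{[0,\infty)}$. By \cite[Corollary 1]{morfe}, the limit $F(x,1)$ equals $\min\{1,x_+^2/(4|\sigma|)\}$ if $\sigma<0$, and $(1-x_-^2/(4\sigma))_+$ if $\sigma>0$. In case (b), it equals $G_1(x)$. It remains to apply Theorem \ref{T:as} with $t=1$ and invert these functions. \qed

\subsection{Proof of Theorem \ref{T:bounded}}
Let $d_n=\E|X^{(n)}-\ell_n\xi|$. Write $X^{(n+1)}=\Phi(X_1,X_2)$, where $X_1,X_2$ are the values at the children of the root, and let $Y_i=\ell_nG^{-1}(U_i)$. The pairs $(X_i,Y_i)$ are independent copies of $(X^{(n)},\ell_n\xi)$, independent of $\Phi$.

By Proposition \ref{P:U}, $\ell_n\xi$ is the maximum or the minimum of $Y_1$ and $Y_2$, according to the coin in $\Phi$. Since $Y_1-Y_2$ has a density bounded by $1/\ell_n$,
\[
\E|\Phi(Y_1,Y_2)-\ell_{n+1}\xi|\le\E f(|Y_1-Y_2|)+\ell_{n+1}-\ell_n\le C_1/\ell_n
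\]
for some constant $C_1$. By Proposition \ref{P:marginal}, $C_2=\sup_n\W(F_n,G_n)$ is finite. Proposition \ref{P:restore} with $R=\ell_n$ now gives
\[
d_{n+1}\le d_n-\frac{(d_n-C_2)_+^2}{4\ell_n}+\frac{C_1}{\ell_n}.
\]
If $d_n\ge C_2+2\sqrt{C_1}$, then $d_{n+1}\le d_n$. Otherwise, $d_{n+1}\le C_2+2\sqrt{C_1}+C_1/\ell_1$. As $d_1<\infty$, the sequence is bounded. \qed

\subsection{Proof of Theorem \ref{T:second}}
Since $\Phi$ commutes with translations, assume that $\mu=0$. Part (iii) is then contained in Proposition \ref{P:marginal}. By Proposition \ref{P:exist} of Appendix \ref{A:stationary}, there is a stationary law with the stated bound on the third moment. Let $\nu$ be \emph{any} stationary law, and put
\[
e_n=\int_0^1\W(\Lambda_n(u),\nu)\,du<\infty.
\]
The aim is to show that $e_n\to0$.

\medskip
\noindent\textit{Step 1: Coupling.} Use the quantile coupling conditionally on $U$. This produces a variable $Z$ with law $\nu$, independent of $U$, such that $\E|X^{(n)}-\ell_n\xi-Z|=e_n$. Take two independent copies $(U_i,X_i,Z_i)$ of $(U,X^{(n)},Z)$ and an independent $\Phi$. Set
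\[
Y_i=\ell_nG^{-1}(U_i),\qquad X_i'=Y_i+Z_i.
\]
Let $U^*$ be the maximum or the minimum of $U_1,U_2$, according to the coin in $\Phi$, and let $Y^*=\ell_nG^{-1}(U^*)$. The pair $(U^*,\Phi(X_1,X_2))$ has the law of $(U,X^{(n+1)})$. If $\nu_y$ denotes the conditional law of $\Phi(X_1',X_2')-Y^*$ given $Y^*=y$, then the triangle inequality gives
\begin{equation}\label{E:split}
e_{n+1}\le\E|\Phi(X_1,X_2)-\Phi(X_1',X_2')|+(\ell_{n+1}-\ell_n)+\E\,\W(\nu_{Y^*},\nu).
\end{equation}
The middle term is $O(\ell_n^{-2})$.

\medskip
\noindent\textit{Step 2: Consistency of $\nu$.} Label the two copies so that $Y_1-Y_2=w>0$. This does not change the law of $(Z_1,Z_2)$, which is independent of $(Y_1,Y_2)$. By \eqref{E:Phipm}, the variable $\Phi(X_1',X_2')-Y^*$ equals $Z_1+J_w$ if $\Theta=1$, and $Z_2-J_w$ if $\Theta=0$. Since $Y^*$ has density $\rho_n$, it follows that
\[
\int\varphi\,d\nu_y=\int_0^\infty\big\{\rho_n(y-w)\,\E\varphi(Z_1+J_w)+\rho_n(y+w)\,\E\varphi(Z_2-J_w)\big\}\,dw.
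\]
The weights $\rho_n(y-w)+\rho_n(y+w)$ integrate to one. Subtract $\int\varphi\,d\nu$, and also subtract $\rho_n(y)$ times the left side of \eqref{E:stationary}, which is zero. If $\varphi$ is $1$-Lipschitz, this gives
\begin{align*}
\Big|\int\varphi\,d(\nu_y-\nu)\Big|&\le\int_0^\infty\sum_\pm|\rho_n(y\pm w)-\rho_n(y)|\,\E J_w\,dw\\
&\le\frac3{\ell_n}\int_0^\infty\min\Big\{1,\frac w{\ell_n}\Big\}\E J_w\,dw.
\end{align*}
By \eqref{E:Jint} and dominated convergence, $\W(\nu_y,\nu)=o(1/\ell_n)$, uniformly in $y$.

\medskip
\noindent\textit{Step 3: Annihilation.} The CDF of $X_1'$ is $x\mapsto\E G_n(x-Z)$. Since $\E Z=0$, Taylor's formula bounds its $L^1$ distance to $G_n$ by $\frac12\|\rho_n'\|_{L^1}\E Z^2=O(1/\ell_n)$. By part (iii), the distance between the laws of $X_1$ and $X_1'$ therefore tends to zero. Also, $\E(|X_1'|-2\ell_n)_+\le\E(|Z|-\ell_n)_+\to0$. Proposition \ref{P:restore} with $R=2\ell_n$, combined with \eqref{E:split} and Step 2, yields
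\[
e_{n+1}\le e_n-\frac{(e_n-o(1))_+^2}{8\ell_n}+o(1/\ell_n).
\]
Fix $\varepsilon>0$. For large $n$, if $e_n\ge\varepsilon$, then $e_{n+1}\le e_n-\varepsilon^2/(16\ell_n)$. If instead $e_n<\varepsilon$, then $e_{n+1}\le2\varepsilon$. Since $\sum_n1/\ell_n=\infty$, it follows that $e_n\le2\varepsilon$ eventually. This proves (ii).

\medskip
\noindent\textit{Step 4: Properties of $\nu$.} The laws $\Lambda_n(u)$ do not depend on the choice of $\nu$, so (ii) implies uniqueness. The substitution $(Z_1,Z_2)\mapsto(-Z_2,-Z_1)$ shows that the reflection of a stationary law is stationary. Hence $\nu$ is symmetric. Finally, for $\nu=\delta_0$ and $\varphi(z)=|z|$, the left side of \eqref{E:stationary} equals $2M_0>0$. Thus, $\nu$ is not a point mass. \qed

\appendix

\section{Existence of the Stationary Law}\label{A:stationary}

\begin{prop}\label{P:exist}
Under \eqref{H}, there is a stationary law $\nu$ with $\int|z|^3\,d\nu\le32a$.
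\end{prop}

\begin{proof}
For an integer $L\ge2$, let $\mathcal Q_L(\nu,\varphi)$ be the integral in \eqref{E:stationary} restricted to $[0,L]$. Write $\Delta=Z_1-Z_2$.

\medskip
\noindent\textit{Step 1: A Damped Equation.} Let $\eta=L^{-2}$. Define $K\nu$ to be the law of the following variable. With probability $\eta$, it equals $0$. Otherwise, it equals $Z_1+J_w$ or $Z_2-J_w$, chosen by a fair coin, with $w$ uniform on $[0,L]$. In other words,
\begin{equation}\label{E:K}
\int\varphi\,d(K\nu)=\eta\varphi(0)+(1-\eta)\Big(\int\varphi\,d\nu+\frac{\mathcal Q_L(\nu,\varphi)}{2L}\Big).
\end{equation}
Since $J_w\le f(0)+|\Delta|$, the map $K$ preserves the space of centered integrable laws, which is complete under $\W$. By \eqref{E:avg}, applied to vectors of the form $(w+Z_1,Z_2)$, it is a contraction with constant $1-\eta$. Let $\nu_L=\lim_jK^j\delta_0$ be its fixed point. By \eqref{E:K},
\begin{equation}\label{E:fixed}
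\mathcal Q_L(\nu_L,\varphi)=\frac{2L\eta}{1-\eta}\Big(\int\varphi\,d\nu_L-\varphi(0)\Big).
\end{equation}

\medskip
\noindent\textit{Step 2: Uniform Moments.} With $y=w+\Delta$, one has
\[
(Z_1+J_w)^2+(Z_2-J_w)^2-Z_1^2-Z_2^2=2f(|y|)\big(|y|+f(|y|)\big)-2wJ_w.
\]
Hence, for any $\nu$ with finite variance,
\[
\mathcal Q_L(\nu,z^2)\le2a-2\int_0^Lw\,\E J_w\,dw.
\]
By \eqref{E:K}, the variances of $K^j\delta_0$ are at most $a/(L\eta)$, so $\nu_L$ has finite variance. Then \eqref{E:fixed} applies to $\varphi(z)=z^2$ and gives $\mathcal Q_L(\nu_L,z^2)\ge0$. Thus, $\int_0^Lw\,\E J_w\,dw\le a$ under $\nu_L$.

Now $J_w\ge(\Delta_--w)_+$, and $\int_0^Lw(\delta-w)_+\,dw\ge\frac\delta4\min\{L,\delta/2\}^2$ for $\delta\ge0$. Since $\Delta$ is symmetric,
\begin{equation}\label{E:third}
\E\big[|\Delta|\min\{L,|\Delta|/2\}^2\big]\le8a.
\end{equation}
Since $\E Z_2=0$, Jensen's inequality gives
\[
\E(|Z_1|-R)_+\le\E(|\Delta|-R)_+\le32aR^{-2}\quad\text{for }0<R\le2L.
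\]
The family $\{\nu_L\}$ is therefore uniformly integrable, and a subsequence converges in $\W$ to a centered law $\nu$. By \eqref{E:third}, Fatou's lemma, and Jensen's inequality, $\int|z|^3\,d\nu\le32a$.

\medskip
\noindent\textit{Step 3: Passage to the Limit.} Let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$. Write $\mathcal Q_L(\nu_L,\varphi)=\E\Psi_L(Z_1,Z_2)$, where $\Psi_L(z_1,z_2)$ is obtained by integrating over $w\in[0,L]$ and $f$. The integrand is bounded in absolute value by
\[
2f(|w+z_1-z_2|)+4\cdot\mathbf 1\{w<z_2-z_1\}.
\]
Hence $|\Psi_L|\le4M_0+4|z_1-z_2|$, and $\Psi_L$ converges locally uniformly to the continuous function $\Psi_\infty$. By uniform integrability, one may pass to the limit in \eqref{E:fixed}, whose right side is $O(1/L)$. This gives \eqref{E:stationary} for bounded Lipschitz $\varphi$. The general case follows by truncating $\varphi$ and using dominated convergence with \eqref{E:Jint}.
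\end{proof}

\section{A Nonlocal Poincar\'e Inequality}\label{A:poincare}

\begin{lemma}\label{L:poincare}
Fix $0<w_1<w_2$. Let $K$ be an interval of length $L$, let $H:K\to[-1,1]$ be measurable, and set $e(z)=\int_{K\cap(K-z)}(H(y+z)-H(y))^2\,dy$. There is a $C=C(w_1,w_2)$ such that
\[
\iint_{K\times K}(H(y)-H(y'))^2\,dy\,dy'\le CL+CL^3\int_{w_1}^{w_2}e(w)\,dw.
\]
\end{lemma}

\begin{proof}
The left side equals $2\int_0^Le(z)\,dz$. Splitting an increment into $j$ equal steps and using Cauchy--Schwarz gives $e(z)\le j^2e(z/j)$.

There are $z_0,c>0$ such that, for $z\ge z_0$, at least $cz$ integers $j$ satisfy $z/j\in[w_1,w_2]$. Each of them has $j\le z/w_1$. Averaging over these integers,
\[
e(z)\le C\sum_{j\le L/w_1}j\,e(z/j)\,\mathbf 1\{z/j\in[w_1,w_2]\}\quad\text{for }z_0\le z\le L.
\]
The integral of the right side in $z$ is at most $C\sum_{j\le L/w_1}j^2\int_{w_1}^{w_2}e$. For $z<z_0$, it suffices to use $e(z)\le4L$.
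\end{proof}

\section{The Effective Coefficients}\label{A:coeff}

In \cite{morfe}, the hypotheses are stated in terms of $h_\pm(s)=s-g_\pm(s)$. Here $g_\pm$ is the right-continuous inverse of $u\mapsto u+f_\pm(u)$, extended by zero for $s<f_\pm(0)$. For $0<r<s$, one has $r<h_\pm(s)$ if and only if $r<f_\pm(s-r)$. Integrating the functions $1$ and $r+s$ over this region gives
\[
\int_0^\infty h_\pm\,ds=\int_0^\infty f_\pm\,du,\qquad\int_0^\infty\big(sh_\pm+\tfrac12h_\pm^2\big)\,ds=\int_0^\infty f_\pm\,(u+f_\pm)\,du.
\]
After taking expectations, these identities show that $\sigma$ and $a$ agree with the constants of \cite{morfe}. Since $0\le h_\pm(s)\le s$, they also show that its two decay assumptions are equivalent to $M_0^\pm<\infty$ and to $M_0^\pm+M_1^\pm<\infty$, respectively.

\begin{thebibliography}{99}

\bibitem{ABL} L.~Addario-Berry, E.~Beckman, and J.~Lin. Symmetric cooperative motion in one dimension. \emph{Probab. Theory Related Fields} 188, 2024.

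\bibitem{hipster} L.~Addario-Berry, H.~Cairns, L.~Devroye, C.~Kerriou, and R.~Mitchell. Hipster random walks. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem{AB} D.~Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{AC} A.~Auffinger and D.~Cable. Pemantle's min-plus binary tree. Preprint, 2017.

\bibitem{CDT} J.~A. Carrillo, M.~Di~Francesco, and G.~Toscani. Strict contractivity of the 2-Wasserstein distance for the porous medium equation by mass-centering. \emph{Proc. Amer. Math. Soc.} 135, 2007.

\bibitem{CDS} X.~Chen, T.~Duquesne, and Z.~Shi. Hipster random walks, random series-parallel graphs and random homogeneous systems. arXiv:2511.16880.

\bibitem{CT} M.~G. Crandall and L.~Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78, 1980.

\bibitem{DHLZ} R.~Ding, Z.~He, Y.~Liang, and Y.~Zheng. Distance and resistance on random series-parallel graphs: logarithmic speeds and near-critical asymptotics. arXiv:2609.23802.

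\bibitem{GGP} I.~Galis, O.~Gurel-Gurevich, and Y.~Peled. Effective resistance in random hierarchical networks. arXiv:2612.15319.

\bibitem{HJ} B.~M. Hambly and J.~Jordan. A random hierarchical lattice: the series-parallel graph and its properties. \emph{Adv. in Appl. Probab.} 36, 2004.

\bibitem{LT} N.~Lindenstrauss and M.~Talagrand. What is the satisfiability threshold of random balanced Boolean expressions? \emph{Random Structures Algorithms} 61, 2022.

\bibitem{morfe} P.~S. Morfe. Analysis of a class of recursive distributional equations including the resistance of the series-parallel graph. arXiv:2511.11036.

\bibitem{PW} R.~Pemantle and M.~D. Ward. Exploring the average values of Boolean functions via asymptotics and experimentation. \emph{Proceedings of ANALCO}, 2006.

\bibitem{tanaka} H.~Tanaka. An inequality for a functional of probability distributions and its application to Kac's one-dimensional model of a Maxwellian gas. \emph{Z. Wahrsch. Verw. Gebiete} 27, 1973.

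\bibitem{villani} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
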